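# A Short Proof of the Core Theorems for Low Dimensional Set-Valued Mappings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ assign to each point of a pseudometric space a compact convex subset of a normed plane, and suppose that any four points carry a $1$-Lipschitz selection of $F$. P. Shvartsman proved that two balanced refinements turn $F$ into a mapping with non-empty values which is Lipschitz in the Hausdorff distance. He proved the same for line segments in any Banach space. We give short proofs of both theorems, using only Helly's theorem and the convexity of distance functions. The proofs cover the full range of parameters and give smaller constants: $20$ instead of $100$ for an arbitrary plane, and $9$ instead of $15$ for segments.

## 1. Introduction.

Throughout, $\mathfrak M=(\mathcal M,\rho)$ is a pseudometric space, in which the distance between distinct points may be $0$ or $+\infty$. Let $X$ be a real Banach space with closed unit ball $B$. We write $B(a,r)=a+rB$, and agree that $A+\infty B=X$. The non-empty compact convex subsets of $X$ of dimension at most $m$ form the family $\mathcal K_m(X)$, and $d_H$ is the Hausdorff distance on it.

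A *selection* of $F:\mathcal M\to\mathcal K_m(X)$ is a map $f$ with $f(x)\in F(x)$ for every $x$. The Finiteness Principle of Fefferman and Shvartsman [2] reduces the existence of a Lipschitz selection to uniform bounds on subsets of $\mathcal M$ with at most $2^\ell$ points, where $\ell=\min\{m+1,\dim X\}$. The planar case goes back to [5]. We are concerned with $\ell=2$, so our hypothesis is the following.

**Definition 1.1.** The mapping $F$ satisfies the *four point condition* if its restriction to any set of at most four points has a selection with Lipschitz constant at most $1$.

The proof in [2] first shrinks $F$ to a Lipschitz set-valued mapping, called a core, and then applies the Steiner-type point of [6]. In [7], Shvartsman proposed an explicit formula for a core.

**Definition 1.2** ([2, 7]). A *$\gamma$-core* of $F$ is a mapping $H:\mathcal M\to\mathcal K_m(X)$ such that
$$H(x)\subset F(x)\quad\text{and}\quad d_H(H(x),H(y))\le\gamma\rho(x,y)\qquad(x,y\in\mathcal M).$$
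In particular, its values are non-empty. Given positive numbers $\lambda_1,\lambda_2,\dots$, the *balanced refinements* of $F^{[0]}=F$ are
$$F^{[k]}(x)=\bigcap_{z\in\mathcal M}\big[F^{[k-1]}(z)+\lambda_k\rho(x,z)B\big].$$

Shvartsman conjectured that, under the hypothesis of the Finiteness Principle, $F^{[\ell]}$ is a core for suitable $\lambda_k$. The main results of [7] confirm this for $\ell=2$, and we prove them in the sharper form below.

Let $e(\mathfrak M,X)$ be the infimum of those $\lambda>0$ for which every $X$-valued Lipschitz map on a subset of $\mathcal M$ extends to $\mathcal M$ with its Lipschitz constant multiplied by at most $\lambda$.

**Theorem 1.3.** *Let $\dim X=2$, and let $F:\mathcal M\to\mathcal K_2(X)$ satisfy the four point condition. Then $F^{[2]}$ is a $\gamma$-core of $F$ whenever*
$$\lambda_1\ge e(\mathfrak M,X),\qquad\lambda_2\ge3\lambda_1,\qquad\gamma\ge\lambda_2\,\frac{3\lambda_2+\lambda_1}{\lambda_2-\lambda_1}.$$

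**Theorem 1.4.** *Let $X$ be any Banach space, and let $F:\mathcal M\to\mathcal K_1(X)$ satisfy the four point condition. Then $F^{[2]}$ is a $\gamma$-core of $F$ whenever*
$$\lambda_1\ge1,\qquad\lambda_2\ge3\lambda_1,\qquad\gamma\ge2\lambda_2+3\lambda_1.$$

The conditions on $\lambda_1$ and $\lambda_2$ are those of [7]. To compare the bounds on $\gamma$, put
$$L=\frac{\lambda_2}{\lambda_1}\ge3,\qquad\theta=\frac{3L+1}{L-1},\qquad\theta_E=1+\frac{2L}{\sqrt{L^2-1}}.\tag{1.1}$$

| Setting | Bound in [7] | Bound here |
|---|---|---|
| Any plane ([7, Theorem 1.9]) | $\lambda_2\theta^2$ | $\lambda_2\theta$ |
| Euclidean plane ([7, Theorem 1.9]) | $\lambda_2\theta_E^2$ | $\lambda_2\theta$ |
| $\ell^2_\infty$ ([7, Theorem 5.5]) | $\lambda_2\theta$ | $\lambda_2\theta$ |
| Segments ([7, Theorem 1.10]) | $\lambda_2\theta$ | $2\lambda_2+3\lambda_1$ |
| Euclidean segments ([7, Theorem 1.10]) | $\lambda_2\theta_E$ | $2\lambda_2+3\lambda_1$ |

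Since $3<\theta\le5$, $\theta_E>3$ and $2\lambda_2+3\lambda_1\le3\lambda_2$, Theorems 1.3 and 1.4 contain all five statements. For example, $\lambda_1=4/3$ and $\lambda_2=4$ are admissible in every plane (see [7, Remark 3.2]) and give $\gamma=20$.

Let us describe what makes the proof shorter. In [7], the set $F^{[2]}(x)$ is expanded in terms of the original sets $F(z)$. Non-emptiness then concerns a tree with ten vertices, and is settled by a nested case analysis. The Lipschitz bound comes from two successive uses of a theorem on neighborhoods of intersections of convex sets [3, 4]. The better constant for $\ell^2_\infty$ requires a further argument with rectangular hulls. Such hulls also underlie the later selection criteria for $\ell^2_\infty$ in [8].

We keep the sets $F^{[1]}(u)$ intact. The four point condition is used once, to show that they are pairwise close (Lemma 2.2). A single lemma about two of these sets (Lemma 3.1) then gives both assertions of Theorem 1.3. For the Lipschitz bound we must satisfy two distance constraints at once. We first satisfy only their *sum*, and then use the slack in one constraint to remove the excess in the other. This replaces both uses of the neighborhood theorem, and it is the reason why $\theta$ appears instead of $\theta^2$.

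Several ingredients come from earlier work. The reduction of both assertions to Helly's theorem is that of [7]. So are the orderings and radii in Propositions 3.2 and 4.1; see [7, Propositions 3.8 and 4.7]. Statement (2.3) is the mechanism of [7, Lemmas 3.4 and 4.4], and Lemma 3.1 adapts a Helly argument from the proof of [7, Proposition 2.6]. Absorbing an error by a small convex combination is the device of Przesławski and Rybiński [3, p. 279]. No result of these papers is assumed in our proofs.

## 2. The first balanced refinement.

The relation $\rho(x,y)<\infty$ splits $\mathcal M$ into classes. The hypotheses of both theorems pass to each class, the refinements are computed within each class, and the Lipschitz inequality between different classes is vacuous. We therefore assume that $\rho$ is finite.

Let $A\subset X$ be non-empty, compact and convex. The function $\operatorname{dist}(\cdot,A)$ is convex and $1$-Lipschitz, and nearest points in $A$ exist. In particular, $A+rB=\{p:\operatorname{dist}(p,A)\le r\}$.

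To *move a point $c$ by $\eta$ towards $A$* means to follow the segment from $c$ to a nearest point of $A$ for length $\eta$, stopping earlier if that point is reached. The resulting point $b$ satisfies
$$\|b-c\|\le\eta,\qquad\operatorname{dist}(b,A)\le\max\{\operatorname{dist}(c,A)-\eta,\,0\}.$$

We need Helly's theorem for $n=1$ and $n=2$; see [1].

**Theorem 2.1.** *A family of compact convex subsets of $\mathbf R^n$ has a common point if every subfamily with at most $n+1$ members has one.*

We keep the notation (1.1), and set $d=\lambda_1\rho$ and
$$K_u(z)=F(z)+d(u,z)B,\qquad G(u)=F^{[1]}(u)=\bigcap_{z\in\mathcal M}K_u(z).\tag{2.1}$$
Thus $G(u)$ is a compact convex subset of $K_u(u)=F(u)$.

**Lemma 2.2.** *Under the hypotheses of either Theorem 1.3 or Theorem 1.4, all the sets $G(u)$ are non-empty, and*
$$\operatorname{dist}(G(u),G(v))\le d(u,v)\qquad(u,v\in\mathcal M).$$

*Proof.* By a *$u$-test set* we mean a set $K_u(z)\cap K_u(z')$ with $z,z'\in\mathcal M$. In the case of segments we also require $z'=u$, so that the $u$-test sets are subintervals of $F(u)$. In both cases test sets are compact and convex. We claim that
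$$P\cap[Q+d(u,v)B]\ne\emptyset\quad\text{for every $u$-test set $P$ and $v$-test set $Q$.}\tag{2.2}$$

Let $P=K_u(z)\cap K_u(z')$ and $Q=K_v(w)\cap K_v(w')$. Take a selection $f$ of $F$ on $S=\{z,z',w,w'\}$ which is $1$-Lipschitz for $\rho$. It extends to a map on $S\cup\{u,v\}$ which is $1$-Lipschitz for $d$. For segments this holds because $u,v\in S$ and $\lambda_1\ge1$. In the plane, take extensions with $\rho$-Lipschitz constants at most $\lambda_1+1/n$, and pass to a subsequence along which the bounded values at $u$ and $v$ converge. Now $f(u)\in P$, $f(v)\in Q$ and $\|f(u)-f(v)\|\le d(u,v)$, which proves (2.2).

For $v=u$, (2.2) says that any two $u$-test sets meet. Hence $G(u)\ne\emptyset$ by Helly's theorem, applied in the plane to the sets $K_u(z)$, and for segments to the intervals $K_u(z)\cap F(u)$. Adding a set $C$, respectively $C\cap F(u)$, to these families, we obtain in the same way:
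$$\text{a closed bounded convex set $C$ which meets every $u$-test set meets $G(u)$.}\tag{2.3}$$

By (2.2) and (2.3), the set $Q+d(u,v)B$ meets $G(u)$ for every $v$-test set $Q$. In other words, $G(u)+d(u,v)B$ meets every $v$-test set. By (2.3) at the point $v$, it meets $G(v)$. ∎

From now on we write
$$\varphi_u(p)=\operatorname{dist}(p,G(u)),\qquad N_x(u)=\{p\in X:\varphi_u(p)\le L\,d(x,u)\}.$$
Since $Ld=\lambda_2\rho$, we have
$$F^{[2]}(x)=\bigcap_{u\in\mathcal M}N_x(u).\tag{2.4}$$
This is a compact convex subset of $N_x(x)=G(x)\subset F(x)$. It remains to prove that it is non-empty and is a Lipschitz function of $x$.

## 3. The core theorem in a normed plane.

In this section the hypotheses of Theorem 1.3 are in force.

**Lemma 3.1.** *Let $u,v\in\mathcal M$ and $\sigma\ge d(u,v)$. Suppose that a compact convex set $D$ meets $G(u)$ and contains a ball $B(p,\sigma)$ with $p\in G(v)$. Then there is a point $q\in G(u)\cap D$ with $\varphi_v(q)\le\sigma$.*

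*Proof.* Let $C=G(v)+\sigma B$. We need a point common to $C$, $D$ and all the sets $K_u(z)$. By Helly's theorem it suffices to check triples.

The set $G(u)$ meets $D$ by assumption, and it meets $C$ by Lemma 2.2. So a triple which omits $C$ or $D$ has a common point. Consider a triple $C,D,K_u(z)$. Since $p\in G(v)$,
$$\operatorname{dist}(p,F(z))\le d(v,z)\le d(u,z)+\sigma.$$
Hence $K_u(z)$ meets the ball $B(p,\sigma)$, which lies in $C\cap D$. ∎

**Proposition 3.2.** *The mapping $F^{[2]}$ has non-empty values.*

*Proof.* By (2.4) and Helly's theorem, it suffices to find a common point of three sets $N_x(u_i)$, $i=1,2,3$. Number them so that the distances $r_i=d(x,u_i)$ satisfy $r_1\le r_2\le r_3$.

Lemma 2.2 gives a point $p\in G(u_2)$ with $\varphi_{u_3}(p)\le r_2+r_3$. The set
$$D=G(u_3)+(r_1+2r_2+r_3)B$$
therefore contains $B(p,r_1+r_2)$. It also meets $G(u_1)$, again by Lemma 2.2. Lemma 3.1, with $u=u_1$, $v=u_2$ and $\sigma=r_1+r_2$, yields a point $q$ such that
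$$\varphi_{u_1}(q)=0,\qquad\varphi_{u_2}(q)\le r_1+r_2,\qquad\varphi_{u_3}(q)\le r_1+2r_2+r_3.$$
Move $q$ by $r_1$ towards $G(u_3)$. The resulting point $b$ satisfies
$$\varphi_{u_1}(b)\le r_1,\qquad\varphi_{u_2}(b)\le2r_1+r_2,\qquad\varphi_{u_3}(b)\le2r_2+r_3.$$
Thus $\varphi_{u_i}(b)\le3r_i\le Lr_i$ for each $i$. ∎

Next we show that a point which nearly satisfies all the constraints in (2.4) is close to a point which satisfies them exactly.

**Proposition 3.3.** *Let $x\in\mathcal M$, $a\in X$ and $\varepsilon>0$. If*
$$\varphi_u(a)\le L\,d(x,u)+\varepsilon\qquad\text{for all }u\in\mathcal M,\tag{3.1}$$
*then $F^{[2]}(x)$ meets $B(a,\theta\varepsilon)$.*

*Proof.* By Helly's theorem and Proposition 3.2, it suffices to find, for given $u,v\in\mathcal M$, a point
$$b\in N_x(u)\cap N_x(v)\cap B(a,\theta\varepsilon).$$
Put $r=d(x,u)$, $s=d(x,v)$ and $\sigma=r+s\ge d(u,v)$. We may assume that $r\ge s$.

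By (3.1), the ball $D=B(a,L\sigma+\varepsilon)$ meets $G(u)$, and some $p\in G(v)$ satisfies $\|p-a\|\le Ls+\varepsilon$. As $\sigma\le2r\le Lr$, we have $B(p,\sigma)\subset D$. Lemma 3.1 gives a point $q$ with
$$\varphi_u(q)=0,\qquad\varphi_v(q)\le\sigma,\qquad\|q-a\|\le L\sigma+\varepsilon.\tag{3.2}$$

Define $t\in(0,1]$ by the equation
$$2(1-t)\varepsilon=(L-1)\,t\sigma,\tag{3.3}$$
and let $c=(1-t)a+tq$. By convexity, (3.1) and (3.2),
$$\begin{aligned}
\alpha&:=\varphi_u(c)-Lr\le(1-t)\varepsilon-tLr,\\
\beta&:=\varphi_v(c)-Ls\le(1-t)\varepsilon-tLs+t\sigma.
\end{aligned}$$
By (3.3), the right hand sides add up to zero. Hence
$$\alpha+\beta\le0\qquad\text{and}\qquad\eta:=\max\{\alpha,\beta,0\}\le(1-t)\varepsilon+t\sigma.$$

If $\eta=0$, let $b=c$. Otherwise one of $\alpha,\beta$ equals $\eta$ and the other is at most $-\eta$. In that case obtain $b$ by moving $c$ by $\eta$ towards $G(u)$ if $\alpha=\eta$, and towards $G(v)$ if $\beta=\eta$. This removes the positive excess and raises the other distance by at most $\eta$. In all cases, $b\in N_x(u)\cap N_x(v)$.

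Finally, $t\sigma\le2\varepsilon/(L-1)$ by (3.3), so
$$\|b-a\|\le t(L\sigma+\varepsilon)+\eta\le\varepsilon+(L+1)\,t\sigma\le\Big(1+\frac{2(L+1)}{L-1}\Big)\varepsilon=\theta\varepsilon.\qquad∎$$

*Proof of Theorem 1.3.* The values of $F^{[2]}$ are non-empty by Proposition 3.2. Let $x,y\in\mathcal M$. If $d(x,y)=0$, then $F^{[2]}(x)=F^{[2]}(y)$ by (2.4). Otherwise, every $a\in F^{[2]}(y)$ satisfies
$$\varphi_u(a)\le L\,d(y,u)\le L\,d(x,u)+L\,d(x,y)\qquad(u\in\mathcal M).$$
This is (3.1) with $\varepsilon=\lambda_2\rho(x,y)$. By Proposition 3.3 and the symmetry between $x$ and $y$,
$$d_H(F^{[2]}(x),F^{[2]}(y))\le\lambda_2\theta\,\rho(x,y).\qquad∎$$

## 4. The core theorem for line segments.

Now assume the hypotheses of Theorem 1.4. By (2.4), $F^{[2]}(x)$ is the intersection of the closed intervals
$$I_x(u)=F(x)\cap N_x(u),\qquad u\in\mathcal M.$$
They all lie in the segment $F(x)$, so Helly's theorem requires us to check only pairs. In place of Lemma 3.1 we use the inclusion
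$$G(u)\subset F(x)+d(x,u)B,\tag{4.1}$$
which is part of (2.1).

**Proposition 4.1.** *The mapping $F^{[2]}$ has non-empty values.*

*Proof.* Let $x,u,v\in\mathcal M$, with $r=d(x,u)\le s=d(x,v)$. Lemma 2.2 gives $p\in G(u)$ with $\varphi_v(p)\le r+s$. By (4.1), there is $b\in F(x)$ with $\|b-p\|\le r$. Then $\varphi_u(b)\le r$ and $\varphi_v(b)\le2r+s\le Ls$. Thus $b\in I_x(u)\cap I_x(v)$, and Helly's theorem applies. ∎

**Proposition 4.2.** *Let $x,y\in\mathcal M$, $\delta=d(x,y)$ and $a\in F^{[2]}(y)$. Then $F^{[2]}(x)$ meets $B(a,(2L+3)\delta)$.*

*Proof.* If $\delta=0$, then $a\in F^{[2]}(x)$ by (2.4), so let $\delta>0$. By Helly's theorem on $F(x)$ and Proposition 4.1, it suffices to show that the ball meets each interval $I_x(u)$.

Put $r=d(x,u)$. Since $a\in N_y(u)$, there is $p\in G(u)$ with $\|p-a\|\le L(r+\delta)$. Applying (4.1) to $a\in G(y)$ and to $p\in G(u)$, we find $a',p'\in F(x)$ with
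$$\|a'-a\|\le\delta,\qquad\|p'-p\|\le r.$$
Let
$$b=\frac{r\,a'+2\delta\,p'}{r+2\delta}\in F(x).$$
Since $L+3\le2L$,
$$\|b-p\|\le\frac{r\,[\delta+L(r+\delta)]+2\delta r}{r+2\delta}=r\,\frac{Lr+(L+3)\delta}{r+2\delta}\le Lr.$$
Hence $b\in I_x(u)$. Moreover,
$$\|b-a\|\le\frac{r\delta+2\delta\,[r+L(r+\delta)]}{r+2\delta}=\delta\,\frac{(2L+3)r+2L\delta}{r+2\delta}\le(2L+3)\delta.\qquad∎$$

*Proof of Theorem 1.4.* Proposition 4.1 gives non-emptiness. Proposition 4.2, applied to $(x,y)$ and to $(y,x)$, gives
$$d_H(F^{[2]}(x),F^{[2]}(y))\le(2L+3)\,d(x,y)=(2\lambda_2+3\lambda_1)\,\rho(x,y).\qquad∎$$
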